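# A short proof of the Koskela–Xiao–Zhang–Zhou composition theorem for Q-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koskela, Xiao, Zhang and Zhou proved that a quasiconformal map of $\mathbb R^n$ acts boundedly on $Q_\alpha(\mathbb R^n)$ if its Jacobian is an $A_1$ weight away from a closed set of self-similar Minkowski dimension less than $n-2\alpha$. We give a short proof of the full theorem, directly from the double integral that defines $Q_\alpha$. The main point is a pointwise inequality between kernels. The proof needs no equivalent characterization of $Q_\alpha$, and it uses neither Reimann's theorem on BMO nor the John–Nirenberg inequality.

## 1. Introduction

### The theorem

Let $n\ge2$ and $0<\alpha<1$. For a measurable function $u$ and a measurable set $S\subset\mathbb R^n$, put
$$
I(u,S)=\int_S\int_S\frac{|u(x)-u(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy .
$$
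The space $Q_\alpha(\mathbb R^n)$ of Essén, Janson, Peng and Xiao [1] consists of all $u\in L^2_{\rm loc}(\mathbb R^n)$ with
$$
\|u\|_{Q_\alpha}^2=\sup_B\, r_B^{2\alpha-n}\,I(u,B)<\infty ,
$$
where $B=B(x_B,r_B)$ runs over all balls.

A homeomorphism $f:\mathbb R^n\to\mathbb R^n$ is *$K$-quasiconformal* if $f\in W^{1,n}_{\rm loc}$ and $|Df|^n\le KJ_f$ almost everywhere. For a closed set $E$, we write $J_f\in A_1(\mathbb R^n;E)$ if there is a constant $A$ such that
$$
\frac1{|B|}\int_BJ_f\le A\operatorname*{ess\,inf}_BJ_f
\qquad\text{whenever } 2r_B<\operatorname{dist}(x_B,E). \tag{1}
$$

Let $N(t,S)$ be the least number of cubes of side $t$ needed to cover $S$. The local and global self-similar Minkowski dimensions of $E$ are
$$
\overline{\dim}_LE=\liminf_{m\to\infty}\ \limsup_{t\to0}\ \sup_{B:\ mt\le r_B\le1}\frac{\log N(t,E\cap B)}{\log(r_B/t)},
$$
$$
\overline{\dim}_{LG}E=\liminf_{m\to\infty}\ \sup_{t>0}\ \sup_{B:\ r_B\ge mt}\frac{\log N(t,E\cap B)}{\log(r_B/t)}.
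$$
Set $d(E)=\overline{\dim}_LE$ if $E$ is bounded, and $d(E)=\overline{\dim}_{LG}E$ if $E$ is unbounded. The empty set is allowed, with $d(\emptyset)=0$ and $\operatorname{dist}(\cdot,\emptyset)=\infty$.

**Theorem** (Koskela, Xiao, Zhang and Zhou [3, Theorem 1.3]). *Let $n\ge2$, and let $f:\mathbb R^n\to\mathbb R^n$ be quasiconformal with $J_f\in A_1(\mathbb R^n;E)$ for a closed set $E$ with $d(E)\in[0,n)$. If*
$$
0<\alpha<\min\Big\{1,\frac{n-d(E)}2\Big\},
$$
*then there is a constant $C$ such that $\|u\circ f\|_{Q_\alpha}\le C\|u\|_{Q_\alpha}$ for all $u\in Q_\alpha(\mathbb R^n)$. In particular, if $d(E)\le n-2$, this holds for every $\alpha\in(0,1)$.*

### Previous work

Examples in [3, Theorems 1.6 and 1.7] show that the threshold $(n-d(E))/2$ cannot be raised. Together with the theorem, they answered [1, Problem 8.4]. Xiao and Zhou [8] obtained partial converses, in which quasiconformality is deduced from boundedness on $Q_\alpha$.

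Recently Liu and Xiao [5] characterized the quasisymmetric maps that act boundedly on $Q_\alpha$ by the finiteness of a dyadic "capacity gauge". Their sufficiency proof uses the mean oscillation characterizations of $Q_\alpha$ from [1] and [3]. They check their criterion for Jacobians in $A_1(\mathbb R^n)$. For general $E$, they deduce finiteness of the gauge from the theorem above [5, §1.3]. To my knowledge, the original argument is the only previous proof of the full theorem.

That argument [3, §§3–4] has three parts.

1. The $Q_\alpha$ seminorm is shown to be equivalent to a sum of mean oscillations over all scales. This rests on a pointwise estimate of Koskela, Yang and Zhou [4].
2. On balls far from $E$, this sum is carried through $f$, and the distorted scales are re-indexed by quasisymmetry.
3. Small and large balls near $E$ are treated by two separate decompositions. Long-range interactions are summed over annuli and bounded by Reimann's theorem [6] that quasiconformal maps preserve BMO, together with the $L^2$ form of the BMO norm.

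### What is new

The statement is that of [3]. The contribution is a simpler proof, with two main changes.

* **Parts 1 and 2 are replaced by one pointwise inequality**, (8) below. It compares the kernel $|x-y|^{-n-2\alpha}$ with its pull-back under $f$. The estimate away from $E$ is then a single change of variables.
* **The BMO theory in part 3 is removed.** By symmetry of the double integral, long-range interactions cost only a one-variable integral over a cube far from $E$. On such a cube, (1) applies directly. So we never need to know beforehand that $u\circ f\in\mathrm{BMO}$. One sum covers all positions and sizes of cubes, for bounded and unbounded $E$ alike.

From [3] we keep the idea of cutting into Whitney-type cubes and counting them by the dimension hypothesis. The telescoping of averages in Step 2 is the familiar one from the theory of BMO. Inequality (8) is a one-sided relative of the classical identity $|f(x)-f(y)|^{2n}=J_f(x)J_f(y)|x-y|^{2n}$ for Möbius maps.

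## 2. Preliminaries

Write $J=J_f$, and fix $\lambda$ with
$$
d(E)<\lambda<n-2\alpha .
$$
The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $n,\alpha,K,A,E,\lambda$. Cubes are half-open with sides parallel to the axes. A cube $P$ has side length $\ell(P)$, and $3P$ is the concentric cube of side $3\ell(P)$. The mean of $u$ over a set $F$ is $u_F$.

### Quasiconformal maps

We use only two textbook facts about a $K$-quasiconformal map $f$ of $\mathbb R^n$. See [2, Chapters 10–11] and [7, §§17 and 33].

**(F1) Quasisymmetry.** The map $f$ is onto. There is an increasing function $\eta$, depending only on $n$ and $K$, such that $|y-x|\le\kappa|z-x|$ implies $|f(y)-f(x)|\le\eta(\kappa)|f(z)-f(x)|$.

**(F2) Change of variables.** Both $f$ and $f^{-1}$ preserve null sets, and $\int_S(g\circ f)\,J=\int_{f(S)}g$ for all measurable $S$ and $g\ge0$.

Let $B=B(x,r)$ and $\rho=\min_{|z-x|=r}|f(z)-f(x)|$. Then $f(B)$ contains $B(f(x),\rho)$. By (F1), the image of $B(x,4\sqrt n\,r)$ has diameter at most $2\eta(4\sqrt n)\rho$. Hence
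$$
\big(\operatorname{diam}f(B(x,4\sqrt n\,r))\big)^n\lesssim|f(B(x,r))| . \tag{2}
$$

### The dimension hypothesis

We use it only in the form
$$
N(t,E\cap B)\lesssim(r_B/t)^\lambda\qquad\text{for all balls $B$ and all } 0<t\le r_B . \tag{3}
$$
To check (3), note first that $N(t,B)\le(3r_B/t)^n$. So (3) is automatic in any range where $r_B/t$ is bounded.

If $E$ is unbounded, the definition of $\overline{\dim}_{LG}$ gives an $m$ such that (3) holds for $r_B\ge mt$. This is enough.

If $E$ is bounded, the definition of $\overline{\dim}_L$ gives $m$ and $t_0>0$ such that (3) holds when $t<t_0$ and $mt\le r_B\le1$. All other pairs with $r_B\le1$ have $r_B/t\le\max\{m,1/t_0\}$, so (3) holds whenever $r_B\le1$. For $r_B>1$, cover $E$ by a fixed number of unit balls. This gives $N(t,E)\lesssim\max\{1,t^{-\lambda}\}\le(r_B/t)^\lambda$.

## 3. Proof of the theorem

By homogeneity, assume $\|u\|_{Q_\alpha}\le1$. A bounded measurable set $F$ lies in a closed ball of radius $\operatorname{diam}F$, so
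$$
I(u,F)\le(\operatorname{diam}F)^{n-2\alpha}. \tag{4}
$$
Put $v=u\circ f$. By (F2), $v$ is measurable and well defined almost everywhere. Fix a cube $Q$. Since every ball of radius $r$ lies in a cube of side $2r$, it suffices to show that $v\in L^2(Q)$ and
$$
I(v,Q)\lesssim\ell(Q)^{n-2\alpha}. \tag{5}
$$

Call a bounded set $S$ with at least two points *far* if $\operatorname{dist}(S,E)>2\operatorname{diam}S$. Any subset of a far set with at least two points is far.

### Step 1. The kernel inequality

*Every far cube $S$ satisfies*
$$
I(v,S)\lesssim\ell(S)^{n-2\alpha}. \tag{6}
$$

For any far set $S$, put $L(S)=\operatorname{diam}f(S)/\operatorname{diam}S$. Let $x\in S$ be a Lebesgue point of $J$, and let $B=B(x,\operatorname{diam}S)$. Then $S\subset\overline B$, condition (1) applies to $B$, and $\operatorname{ess\,inf}_BJ\le J(x)$. By (2), (F2) and (1),
$$
(\operatorname{diam}f(S))^n\lesssim|f(B)|=\int_BJ\le A|B|\,J(x).
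$$
That is,
$$
L(S)^n\lesssim J(x)\qquad\text{for every far set $S$ and every Lebesgue point $x\in S$ of $J$.} \tag{7}
$$

Now let $S$ be a far cube, and let $x,y\in S$ be distinct Lebesgue points of $J$. Apply (7) to the two far sets $\{x,y\}$ and $S$, at both $x$ and $y$. The exponents $n+2\alpha$ and $n-2\alpha$ are positive and add up to $2n$, so
$$
L(\{x,y\})^{n+2\alpha}\,L(S)^{n-2\alpha}\lesssim\min\{J(x),J(y)\}^2\le J(x)J(y).
$$
Equivalently,
$$
\boxed{\ \frac{L(S)^{n-2\alpha}}{|x-y|^{n+2\alpha}}\lesssim\frac{J(x)\,J(y)}{|f(x)-f(y)|^{n+2\alpha}}\ } \tag{8}
$$
Multiply by $|v(x)-v(y)|^2$, integrate over $S\times S$, and change variables by (F2). With (4), this gives
$$
L(S)^{n-2\alpha}\,I(v,S)\lesssim I(u,f(S))\le(\operatorname{diam}f(S))^{n-2\alpha}.
$$
Dividing by $L(S)^{n-2\alpha}$ proves (6).

### Step 2. Averages

Let $\mathcal D_k$ be the family of dyadic subcubes of $Q$ of side $2^{-k}\ell(Q)$, and put $c=u_{f(Q)}$.

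*Every far cube $R\in\mathcal D_k$, $k\ge1$, satisfies*
$$
\frac1{|R|}\int_R|v-c|^2\lesssim k^2. \tag{9}
$$

Let $P\in\mathcal D_j$, $j\ge1$, and let $P'\in\mathcal D_{j-1}$ be its parent. Applying (2) to the ball inscribed in $P$ gives $(\operatorname{diam}f(P'))^n\lesssim|f(P)|$. By Jensen's inequality and (4),
$$
\frac1{|f(P)|}\int_{f(P)}|u-u_{f(P')}|^2
\le\frac{(\operatorname{diam}f(P'))^{n+2\alpha}\,I(u,f(P'))}{|f(P)|\,|f(P')|}
\le\frac{(\operatorname{diam}f(P'))^{2n}}{|f(P)|^2}\lesssim1. \tag{10}
$$
In particular, $|u_{f(P)}-u_{f(P')}|\lesssim1$. Summing along the ancestors of $R$ gives $|u_{f(R')}-c|\lesssim k$, where $R'$ is the parent of $R$.

Since $R$ is far, (7) gives $|f(R)|/|R|\lesssim J$ almost everywhere on $R$. Hence, by (F2) and (10) with $P=R$,
$$
\frac1{|R|}\int_R|v-c|^2\lesssim\frac1{|f(R)|}\int_{f(R)}|u-c|^2\lesssim1+|u_{f(R')}-c|^2\lesssim k^2 .
$$

### Step 3. Counting

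Call a cube $P\in\mathcal D_k$, $k\ge1$, *good* if $3P$ is far, and *bad* otherwise. Let $\mathcal W$ be the family of maximal good cubes. These are pairwise disjoint.

*The cubes of $\mathcal W$ cover $Q$ up to a null set, and*
$$
\#(\mathcal W\cap\mathcal D_k)\lesssim2^{k\lambda}. \tag{11}
$$

Put $t=2^{-k}\ell(Q)$, and let $B_Q$ be the ball concentric with $Q$ of radius $6\sqrt n\,\ell(Q)$. A bad cube $P\in\mathcal D_k$ has $\operatorname{dist}(3P,E)\le6\sqrt n\,t$. So $P\subset B(e,10\sqrt n\,t)$ for some $e\in E$, and necessarily $e\in B_Q$.

By (3), the set $E\cap B_Q$ is covered by $\lesssim2^{k\lambda}$ cubes of side $t$. The concentric balls of radius $11\sqrt n\,t$ contain all bad cubes of $\mathcal D_k$, and by volume each ball contains boundedly many. Thus $\mathcal D_k$ has $\lesssim2^{k\lambda}$ bad cubes.

A cube of $\mathcal W$ either belongs to $\mathcal D_1$ or has a bad parent, which gives (11). A point of $Q$ not covered by $\mathcal W$ lies in a bad cube of every generation. The set of such points has measure $\lesssim2^{k(\lambda-n)}|Q|$ for every $k$, so it is null.

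### Step 4. Summation

The integrand of $I(v,Q)$ is symmetric in $x$ and $y$. At the cost of a factor $2$, we may therefore integrate only over the pairs with
$$
|v(y)-c|\le|v(x)-c|.
$$
For these pairs, $|v(x)-v(y)|\le2|v(x)-c|$.

Fix $R\in\mathcal W\cap\mathcal D_k$, and consider such pairs with $x\in R$. Those with $y\in3R$ contribute at most $I(v,3R)$. Those with $y\notin3R$ have $|x-y|\ge\ell(R)$, so they contribute at most
$$
4\int_R|v(x)-c|^2\int_{|y-x|\ge\ell(R)}\frac{dy}{|x-y|^{n+2\alpha}}\,dx
\lesssim\ell(R)^{-2\alpha}\int_R|v-c|^2 .
$$
Both $3R$ and $R$ are far. By (6) and (9), the two contributions together are $\lesssim k^2\ell(R)^{n-2\alpha}$. Summing over $\mathcal W$ with (11), we obtain
$$
I(v,Q)\lesssim\ell(Q)^{n-2\alpha}\sum_{k\ge1}k^2\,2^{-k(n-2\alpha-\lambda)}\lesssim\ell(Q)^{n-2\alpha},
$$
because $\lambda<n-2\alpha$. This is (5).

Finally, (9) and (11) give $\int_Q|v-c|^2\lesssim|Q|\sum_{k\ge1}k^22^{-k(n-\lambda)}<\infty$, so $v\in L^2(Q)$. The theorem is proved. $\qquad\blacksquare$

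## 4. Two remarks

**The line.** Quasiconformality entered only through (F1) and (F2). The proof therefore also applies when $n=1$, to quasisymmetric $f:\mathbb R\to\mathbb R$ such that $f$ and $f^{-1}$ are locally absolutely continuous and $|f'|\in A_1(\mathbb R;E)$. The range is then $0<\alpha<(1-d(E))/2$.

**Other exponents.** Let $1\le p<\infty$ and $0<p\alpha<n-d(E)$. Replace $2\alpha$ by $p\alpha$, squares of differences of function values by $p$-th powers, and $k^2$ by $k^p$. The same four steps show that $u\mapsto u\circ f$ is bounded for the seminorm
$$
\sup_B\Big(r_B^{p\alpha-n}\int_B\int_B\frac{|u(x)-u(y)|^p}{|x-y|^{n+p\alpha}}\,dx\,dy\Big)^{1/p}.
$$
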